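\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\CFAA}{\widehat{\mathit{CFAA}}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The Hom pairing theorem by compressing surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

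\begin{abstract}
We give a short proof of the theorem of Lipshitz, Ozsv\'ath and Thurston that $\HF$ of a $3$-manifold cut along a surface is the $\Ext$ group between the bordered invariants of the two sides. We show that this $\Ext$ group is unchanged when the surface is compressed. That reduces the theorem to the case in which one side is a solid torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bordered Floer homology \cite{LOT1} assigns a differential algebra $\A(\Z)$ over $\mathbb F_2$ to a surface $F(\Z)$ presented by a pointed matched circle $\Z$. A $3$-manifold $Y$ with boundary $F(\Z)$ has two invariants: an $A_\infty$-module $\CFA(Y)$ over $\A(\Z)$ and a type $D$ structure $\CFD(Y)$ over $\A(-\Z)$. One recovers $\HF$ of a closed manifold by tensoring an invariant of the first kind with one of the second. Lipshitz, Ozsv\'ath and Thurston showed that it can also be recovered from two invariants of the same kind.

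\begin{theorem}[{\cite[Theorem 1]{LOT3}}]\label{thm:main}
For any bordered $3$-manifolds $Y_1$ and $Y_2$ with the same boundary $F(\Z)$,
\begin{align*}
\HF(-Y_1\cup_\partial Y_2)
&\cong\Ext_{\A(-\Z)}\bigl(\CFD(Y_1),\CFD(Y_2)\bigr)\\
&\cong\Ext_{\A(\Z)}\bigl(\CFA(Y_1),\CFA(Y_2)\bigr).
\end{align*}
\end{theorem}

Their proof realizes $\A(\Z)$ as the bimodule of a Heegaard diagram found by Auroux \cite{Aur} and Zarev \cite{Zar}. To do so, they extend the theory to diagrams whose $\beta$-curves reach the boundary, compute the bimodule of this diagram in every genus, identify the cobordism it represents with a half Dehn twist, and commute that twist past other diagrams.

The proof given here needs none of these steps. We regard the first $\Ext$ group as an invariant $E(M,F)$ of the closed manifold $M=-Y_1\cup_\partial Y_2$ and the surface $F$, and we move the surface. A non-separating compression of $F$ transfers a solid torus from one side to the other. Algebraically, the transfer passes to a quotient of the morphism complex, and the kernel is the mapping cone of an isomorphism: the one that slides the foot of a single strand between two matched points. So compression does not change $E(M,F)$. A handle decomposition of $Y_1$ then leads from $F$ to the boundary of a solid torus, where the theorem is a computation with three generators.

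\subsection{Earlier work}
Auroux stated the $\CFA$ form of Theorem~\ref{thm:main} independently, and outlined a proof using Fukaya categories \cite[Theorem 1.5]{Aur}. Zarev \cite{Zar} develops the Auroux--Zarev diagram in the bordered sutured setting.

The closest model for our argument is in Khovanov homology. Khovanov proves that cup and cap functors are biadjoint, and deduces that a tangle and its mirror image give adjoint functors \cite[Propositions 3 and 4]{Kho}. Proposition~\ref{prop:adjoint} plays the role of his cup--cap adjunction. Passing through a sequence of connected level surfaces is standard in Floer field theory \cite{Weh}. Factoring a bordered manifold into mapping cylinders and standard handles is the method of \cite{LOT4}, and is also used in \cite[Section 4]{LOT3}. Lemmas~\ref{lem:reverse}, \ref{lem:torus} and~\ref{lem:sum} are known, and we include their short proofs. What we believe to be new is the cancellation in Proposition~\ref{prop:adjoint} and the deduction of Theorem~\ref{thm:main} from it.

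\subsection{Further remarks}
We use no result of \cite{LOT3}. From the foundational papers \cite{LOT1,LOT2} we take the tensor product pairing theorems, the description of $\CFA$ for nice diagrams, and the invertibility of the bimodules of mapping cylinders. All three also enter the proof of Theorem~\ref{thm:main} in \cite{LOT3}. There, invertibility is needed only for the second isomorphism. Here it also shows that $E(M,F)$ is independent of the parametrization of $F$.

The paper \cite{LOT3} contains further results that we do not reprove, among them dualities for modules and bimodules and a formula for the individual spin$^c$ summands.

\subsection{Outline of the paper}
Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:torus} treats a solid torus summand. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:gradings}, which is not needed for that proof, checks that the isomorphisms respect gradings.

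\section{Background}\label{sec:background}

Bordered manifolds are compact, connected and oriented. To save minus signs, from now on we take type $D$ structures of manifolds with boundary $-F(\Z)$, so that they are defined over $\A(\Z)$.

\subsection{Algebras and morphism complexes}
Number the marked points of $\Z$ upward from the basepoint. The algebra $\A(\Z)$ has a basis of strand diagrams \cite[Chapter 3]{LOT1}. A diagram consists of upward-moving strands and horizontal matched pairs, with each matched pair used at most once at each end. We allow any number of strands. The product is concatenation from left to right; it is zero if the ends do not match or if two strands cross twice. The differential $d$ is the sum of the resolutions of one crossing. Neither $d$ nor multiplication on the right moves the initial points of the strands. Reflecting diagrams identifies $\A(-\Z)$ with $\A(\Z)^{\mathrm{op}}$.

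A type $D$ structure $P$ has finitely many generators $x$, each with an idempotent $\iota_x$. We write $x\xrightarrow{a}x'$ for a term $ax'$ of $\partial x$. The complex $\Mor(P,Q)$ is spanned by the module maps $(x\mapsto by)$, where $x$ and $y$ are generators of $P$ and $Q$ and $b=\iota_xb\iota_y$. Its differential is
\begin{equation}\label{eq:mor}
\partial(x\mapsto by)=(x\mapsto(db)y)
+\sum_{x'\xrightarrow{a}x}(x'\mapsto aby)
+\sum_{y\xrightarrow{c}y'}(x\mapsto bcy').
\end{equation}
Its homology, the space of morphisms in the homotopy category, is $\Ext(P,Q)$. For $A_\infty$-modules, $\Ext$ is likewise the space of $A_\infty$-morphisms up to homotopy. See \cite[Section 2]{LOT2}.

In the connected sum $\Z_1\#\Z_2$, the points of $\Z_1$ lie below those of $\Z_2$. The associated surface is $F(\Z_1)\#F(\Z_2)$, and we call the connected sum circle its \emph{neck}. The diagrams with no strand from $\Z_1$ to $\Z_2$ span a subalgebra $\A(\Z_1)\otimes\A(\Z_2)$, which contains all the idempotents. The remaining diagrams span a differential ideal. Let
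\[
q\colon\A(\Z_1\#\Z_2)\to\A(\Z_1)\otimes\A(\Z_2)
\]
be the quotient by this ideal. If $Q$ is a type $D$ structure over $\A(\Z_1\#\Z_2)$, applying $q$ to its coefficients gives a type $DD$ structure $q_*Q$.

\subsection{Pairing and invertibility}
The homotopy types of $\CFD(Y)$ and $\CFA(Y)$ are invariants of the bordered manifold $Y$ \cite[Theorems 1.1 and 1.2]{LOT1}. As usual, one factor of each box tensor product is computed from an admissible diagram.

\begin{thm}[{\cite[Theorem 1.3]{LOT1}, \cite[Sections 6 and 7.1]{LOT2}}]\label{thm:pairing}
Let $X$ be a bordered manifold with boundary $F(\Z_1)$.
\begin{enumerate}
\item If $\partial Y=-F(\Z_1)$, then $\CF(X\cup Y)\simeq\CFA(X)\boxtimes\CFD(Y)$.
\item If $\partial Y=-F(\Z_1\#\Z_2)$, and $W$ is obtained from $Y$ by attaching a $2$-handle along the neck, then
\[
\CFD(X\cup_{F(\Z_1)}W)\simeq\CFA(X)\boxtimes_{\A(\Z_1)}q_*\CFD(Y).
\]
\end{enumerate}
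\end{thm}

Part (2) is the pairing theorem for $\CFA$ with $\CFDD$. Indeed, $Y$ is obtained from $W$ by drilling out the cocore of the handle, so $q_*\CFD(Y)$ is $\CFDD(W)$ by definition.

\begin{thm}[{\cite[Theorems 2, 4 and 5, Corollary 1.1 and Section 9]{LOT2}}]\label{thm:invert}
\leavevmode
\begin{enumerate}
\item Let $\phi\colon F(\Z)\to F(\Z')$ be a strongly based diffeomorphism. Tensoring with $\CFDA(\phi)$ is an equivalence between the homotopy categories of type $D$ structures over $\A(\Z')$ and over $\A(\Z)$. It takes $\CFD(Y,\psi)$ to $\CFD(Y,\psi\circ\phi)$, where $\psi$ is the parametrization of $\partial Y$.
\item Tensoring with $\CFAA(\mathbb I)$ is an equivalence from the homotopy category of type $D$ structures to that of $A_\infty$-modules. It takes $\CFD(Y)$ to $\CFA(Y)$.
\end{enumerate}
\end{thm}

Both parts come from the pairing theorems and the fact that $\CFDA(\mathbb I)$ is the identity bimodule. The proof of that fact in \cite[Section 8.1]{LOT2} rests on the homology of $\A(\Z)$ and does not involve Theorem~\ref{thm:main}.

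\subsection{Orientation reversal}
The following observation is also made in \cite[Section 3.2]{LOT3}.

\begin{lemma}\label{lem:reverse}
If $Y_1$ and $Y_2$ have boundary $-F(\Z)$, then
\[
\Ext_{\A(\Z)}\bigl(\CFD(Y_1),\CFD(Y_2)\bigr)\cong
\Ext_{\A(-\Z)}\bigl(\CFD(-Y_2),\CFD(-Y_1)\bigr).
\]
\end{lemma}

\begin{proof}
Reversing the orientation of the Heegaard surface $\Sigma$ turns a diagram for $Y$ into a diagram for $-Y$ with the same generators. Let $r$ be the reflection of $\Sigma\times[0,1]\times\mathbb R$ in the last coordinate. If $J$ is the almost complex structure used for the first diagram, use $-r_*J$ for the second. Then $r$ matches the curves from $x$ to $y$ in the first diagram with the curves from $y$ to $x$ in the second, and it reverses both the Reeb chords and their order. Thus the arrows $x\xrightarrow{a}y$ of $\CFD(Y)$ correspond to the arrows $y\xrightarrow{a^{\mathrm{op}}}x$ of $\CFD(-Y)$. By \eqref{eq:mor}, sending $(x\mapsto by)$ to $(y\mapsto b^{\mathrm{op}}x)$ is an isomorphism of morphism complexes.
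\end{proof}

\section{A solid torus summand}\label{sec:torus}

\subsection{The solid torus}
Let $\T$ be the pointed matched circle of genus one. Its matched pairs are $\{1,3\}$ and $\{2,4\}$, with one-strand idempotents $\iota_0$ and $\iota_1$ respectively. The elements $\rho_2$, $\rho_3$ and $\rho_{23}=\rho_2\rho_3$ are the single strands $2\to3$, $3\to4$ and $2\to4$.

Let $H$ be the solid torus with boundary $-F(\T)$ given by the following diagram. The surface is a punctured torus with arcs $\alpha_{13}$ and $\alpha_{24}$. The circle $\beta$ misses $\alpha_{24}$ and meets $\alpha_{13}$ in one point $s$. There is one region $R$ not containing the basepoint, and it abuts the chords $\rho_2$ and $\rho_3$. The type $D$ structure $\CFD(H)$ is
\[
s=\iota_1s,\qquad\partial s=\rho_{23}s;
\]
see \cite[Section 11.2]{LOT1}. Define a right differential $\A(\T)$-module by
\[
V=\iota_1\A(\T)=\mathbb F_2\langle\iota_1,\rho_2,\rho_{23}\rangle,
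\qquad\partial v=\rho_{23}v.
\]
The algebra differential $d$ vanishes on $V$. So \eqref{eq:mor} shows that, for any type $D$ structure $Q$ over $\A(\T)$, sending $(s\mapsto vy)$ to $v\otimes y$ is an isomorphism
\begin{equation}\label{eq:base}
\Mor(\CFD(H),Q)\cong V\boxtimes Q.
\end{equation}

\begin{lemma}\label{lem:torus}
$\CFA(-H)\simeq V$.
\end{lemma}

\begin{proof}
Reverse the orientation of the diagram above, and push a finger of $\beta$ through $R$ and across $\alpha_{24}$. This creates two points $u,w\in\alpha_{24}\cap\beta$ and a bigon between them. It also cuts $R$ into two quadrilaterals: $R_2$, with corners $u,s$ and edge $\rho_2$, and $R_3$, with corners $s,w$ and edge $\rho_3$.

The new diagram is nice and admissible. Hence $\CFA$ has no higher products, its differential counts bigons and rectangles, and its product counts half-strips \cite[Chapter 8]{LOT1}. The half-strips are $R_2$, $R_3$ and $R_2\cup R_3$, and they give
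\[
u\rho_2=s,\qquad s\rho_3=w,\qquad u\rho_{23}=w.
\]
There are no rectangles. The bigon is diagonally opposite $R_2$ at $u$, so it too starts at $u$, and $\partial u=w$. Sending $u,s,w$ to $\iota_1,\rho_2,\rho_{23}$ identifies this module with $V$.
\end{proof}

\subsection{Boundary sums}
Fix $\Z$, and write $\A=\A(\Z)$ and $\B=\A(\T\#\Z)$. Given a type $D$ structure $P$ over $\A$, let $P^+$ be the type $D$ structure over $\B$ with the same generators, with idempotents $\iota_1\otimes\iota_x$, and with differential
\[
\partial x=(\rho_{23}\otimes1)x+\sum_{x\xrightarrow{a}x'}(1\otimes a)x'.
\]

\begin{lemma}\label{lem:sum}
Let $\partial Y=-F(\Z)$, and let $H\natural Y$ be the boundary sum along the preferred disks, with boundary $-F(\T\#\Z)$. Then $\CFD(H\natural Y)\simeq\CFD(Y)^+$.
\end{lemma}

\begin{proof}
Join the one-generator diagram for $H$ to a diagram for $Y$ by a band between the basepoint regions. The result is a diagram for $H\natural Y$, whose generators are the sets $\{s\}\cup x$. The band lies in the basepoint region, so each holomorphic curve is a disjoint union of curves in the two summands. These can be translated in $\mathbb R$ independently, and a small translation preserves the order of the Reeb chords. So the rigid curves are exactly those consisting of a rigid curve in one summand and trivial strips in the other. The two cases give the two terms of the differential of $\CFD(Y)^+$.
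\end{proof}

\subsection{The adjunction}
The next statement is purely algebraic, and is the main step of the proof.

\begin{proposition}\label{prop:adjoint}
For any type $D$ structures $P$ over $\A$ and $Q$ over $\B$, the map $q$ induces a quasi-isomorphism
\[
\Mor_\B(P^+,Q)\longrightarrow\Mor_\A\bigl(P,\,V\boxtimes_{\A(\T)}q_*Q\bigr).
\]
\end{proposition}

\begin{proof}
The source is spanned by the maps $(x\mapsto by)$ with $b=(\iota_1\otimes\iota_x)b\iota_y$. By \eqref{eq:mor}, its differential is $\partial_0+\partial_1$, where
\begin{align*}
\partial_0(x\mapsto by)&=(x\mapsto(db)y)
+\sum_{x'\xrightarrow{a}x}(x'\mapsto(1\otimes a)by)
+\sum_{y\xrightarrow{c}y'}(x\mapsto bcy'),\\
\partial_1(x\mapsto by)&=(x\mapsto(\rho_{23}\otimes1)by).
\end{align*}
Apply $q$ to the coefficient $b$, which gives an element of $V\otimes\A$, and rewrite $(x\mapsto(v\otimes a)y)$ as $(x\mapsto a(v\otimes y))$. This is a surjection onto the target. It is a chain map: $\partial_1$ becomes the differential of $V$, the last sum in $\partial_0$ becomes the rest of the differential of $V\boxtimes q_*Q$, and the other two terms become the first two terms of \eqref{eq:mor}.

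The kernel $K$ is spanned by the maps $(x\mapsto by)$ in which the diagram $b$ has a strand from $\T$ to $\Z$. The left idempotent of $b$ restricts to $\iota_1$ on $\T$, so \emph{no other strand of $b$ starts in $\T$}, and this strand starts at $2$ or at $4$. Split $K=K_2\oplus K_4$ accordingly.

The operator $\partial_0$ preserves both summands. Indeed, $d$ and multiplication on the right do not move initial points, and multiplication on the left by $1\otimes a$ does not move initial points in $\T$.

The operator $\partial_1$ vanishes on $K_2$, because $\rho_{23}$ ends at $4$. On $K_4$ it moves the initial point of the strand from $4$ down to $2$. No double crossing can arise, since the diagrams in $\rho_{23}\otimes1$ have no crossings. Moving the initial point back up to $4$ is an inverse operation, so $\partial_1\colon K_4\to K_2$ is bijective.

Thus $K$ is the mapping cone of an isomorphism, and is acyclic.
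\end{proof}

\section{Moving the surface}\label{sec:proof}

Let $M$ be a closed, connected, oriented $3$-manifold, and let $F\subset M$ be a closed, connected, separating surface of positive genus. Call its two sides $-Y_1$ and $Y_2$, so that $\partial Y_1=\partial Y_2$ as oriented surfaces. Parametrize this common boundary by some $-F(\Z)$, and set
\[
E(M,F)=\Ext_{\A(\Z)}\bigl(\CFD(Y_1),\CFD(Y_2)\bigr).
\]

\begin{lemma}\label{lem:defined}
Up to isomorphism, $E(M,F)$ depends only on $M$ and the isotopy class of $F$.
\end{lemma}

\begin{proof}
An isotopy of $F$ or of its parametrization does not change the bordered manifolds $Y_i$ up to diffeomorphism. After an isotopy, any two parametrizations differ by a strongly based diffeomorphism. By Theorem~\ref{thm:invert}(1), passing from one to the other applies the same equivalence of categories to both type $D$ structures, and so preserves $\Ext$. Finally, exchanging the names of the sides replaces $(Y_1,Y_2)$ by $(-Y_2,-Y_1)$, which preserves $\Ext$ by Lemma~\ref{lem:reverse}.
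\end{proof}

\begin{proposition}\label{prop:compress}
Suppose that $F$ has genus at least two, and that $F'$ is obtained by compressing $F$ along a disk $D$, on either side, whose boundary does not separate $F$. Then $E(M,F)\cong E(M,F')$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:defined} we may assume that $D\subset Y_1$, and we may choose the parametrizations as we like. Take a circle $c\subset F$ meeting $\partial D$ transversely in one point. A regular neighborhood of $D\cup c$ in $Y_1$ is a solid torus. It meets the closure $Y_1'$ of its complement in a disk $\Delta$, and $F'$ is isotopic to $\partial Y_1'$. Identify the solid torus with $H$, and parametrize $\partial Y_1'$ by some $-F(\Z)$, so that $\Delta$ is the preferred disk of both. Then $Y_1=H\natural Y_1'$. This parametrizes $F$ by $-F(\T\#\Z)$, with neck $\partial\Delta$.

The other side of $\partial Y_1'$ in $M$ is $Y_2'=(-H)\cup Y_2$. We can build it from $Y_2$ in two steps. First attach a collar of $\Delta$ in $-H$, which is a $2$-handle along the neck. Then fill the resulting torus boundary component with the rest of $-H$. The parametrization of $\partial Y_2'$ obtained in this way agrees with that of $\partial Y_1'$ outside a disk, and hence agrees with it up to isotopy. So Theorem~\ref{thm:pairing}(2) and Lemma~\ref{lem:torus} give
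\[
\CFD(Y_2')\simeq V\boxtimes q_*\CFD(Y_2).
\]
Using Lemma~\ref{lem:sum}, Proposition~\ref{prop:adjoint} and this equivalence in turn,
\begin{align*}
E(M,F)&\cong\Ext_\B\bigl(\CFD(Y_1')^+,\CFD(Y_2)\bigr)\\
&\cong\Ext_\A\bigl(\CFD(Y_1'),V\boxtimes q_*\CFD(Y_2)\bigr)\\
&\cong E(M,F').\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two $\Ext$ groups in the statement are isomorphic by Theorem~\ref{thm:invert}(2). Let $M=-Y_1\cup_FY_2$, and let $k$ be the genus of $F$. If one allows $k=0$, the algebra is $\mathbb F_2$, and the theorem is the combination of the orientation reversal and connected sum formulas for $\HF$ \cite[Propositions 2.5 and 6.1]{OS}. So assume $k\geq1$. We must show that $E(M,F)\cong\HF(M)$.

Build $-Y_1$ from one $0$-handle by attaching $g$ one-handles and then $g-k$ two-handles. Let $F_j\subset M$ be the boundary after $j$ of these attachments, for $1\leq j\leq n=2g-k$. Then $F_n=F$. Attaching a $2$-handle never lowers the number of boundary components. Since $F$ is connected, every $F_j$ is therefore connected, and every $2$-handle is attached along a non-separating curve. The genus of $F_j$ rises from $1$ to $g$ and then falls to $k$.

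If the $j$th handle is a $1$-handle, then $F_{j-1}$ is the compression of $F_j$ along its cocore. If it is a $2$-handle, then $F_j$ is the compression of $F_{j-1}$ along its core. For $2\leq j\leq n$, Proposition~\ref{prop:compress} applies in both cases. Hence $E(M,F)\cong E(M,F_1)$.

The surface $F_1$ bounds a solid torus, so we may write $M=(-H)\cup_{F_1}Y$. By \eqref{eq:base}, Lemma~\ref{lem:torus} and Theorem~\ref{thm:pairing}(1),
\[
E(M,F_1)\cong H_*\bigl(V\boxtimes\CFD(Y)\bigr)
\cong H_*\bigl(\CFA(-H)\boxtimes\CFD(Y)\bigr)\cong\HF(M).\qedhere
\]
\end{proof}

\section{Gradings}\label{sec:gradings}

We follow \cite[Chapter 10]{LOT1} and \cite[Sections 2.5 and 6.5]{LOT2}. After a choice of refinement data, $\A(\Z)$ is graded by a central extension $G=G(\Z)$ of $H_1(F(\Z))$ by $\mathbb Z=\langle\lambda\rangle$. The type $D$ structure $\CFD(Y)$ is graded by a left $G$-set $S(Y)$. This set has one orbit for each spin$^c$ structure, with stabilizer given by the gradings of the periodic domains. Write $S^*$ for a left $G$-set $S$ regarded as a right $G$-set, with $g$ acting by $g^{-1}$. Then $\Mor(\CFD(Y_1),\CFD(Y_2))$ is graded by the $\mathbb Z$-set $S(Y_1)^*\times_GS(Y_2)$, and $(x\mapsto by)$ has degree $[\gr(x),\gr(b)\gr(y)]$. Morphisms of $A_\infty$-modules are graded in the same way.

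Theorems~\ref{thm:pairing} and~\ref{thm:invert} hold with gradings \cite[Sections 7.1 and 8]{LOT2}. A box tensor product is graded by the product of the grading sets over the group. The bimodules in Theorem~\ref{thm:invert} are graded by bisets on which each side acts freely and transitively. We can thus recover the graded statement in \cite[Section 6]{LOT3}.

\begin{thm}
There are isomorphisms between the $\mathbb Z$-sets grading the three groups in Theorem~\ref{thm:main}, with respect to which the isomorphisms of that theorem are graded.
\end{thm}

\begin{proof}
We follow the grading sets through each step of the proof.

\emph{The equivalences.} If a $(G',G)$-biset $U$ is free and transitive on each side, then
\[
(U\times_GS_1)^*\times_{G'}(U\times_GS_2)\cong S_1^*\times_GS_2.
\]
So the isomorphisms of $\Ext$ groups given by Theorem~\ref{thm:invert} are graded.

\emph{Orientation reversal.} In Lemma~\ref{lem:reverse}, a domain from $x$ to $y$ becomes a domain from $y$ to $x$ with the same multiplicities, Euler measure and point measures. Identify $G(-\Z)$ with $G^{\mathrm{op}}$, and use corresponding refinement data. Then $S(-Y)=S(Y)^*$, and the isomorphism of that lemma is graded by the exchange of the two factors.

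\emph{The solid torus.} The stabilizer of $\gr(s)\in S(H)$ is generated by $\lambda\gr(\rho_{23})$. In Lemma~\ref{lem:torus}, the periodic domains are generated by $R_2+R_3$ minus the bigon. The relation $u\rho_{23}=\partial u$ therefore shows that $\gr(u)$ has the same stabilizer. So $\CFA(-H)\simeq V$ is graded by $S(H)^*$, with $v\in V$ in degree $\gr(s)\cdot\gr(v)$. In particular, \eqref{eq:base} is graded.

\emph{Compression.} We have $G(\T\#\Z)=G(\T)\times_\lambda G(\Z)$. Choose refinement data for $\T\#\Z$ that are products on the idempotents occupying exactly one pair of $\T$. Domains in a boundary sum split, so $S(Y_1)=S(H)\times_\lambda S(Y_1')$. Only generators of $\CFD(Y_2)$ with idempotents of the kind just described contribute to $V\boxtimes q_*\CFD(Y_2)$. A domain between two such generators has multiplicity zero on the interval between $\T$ and $\Z$. So these generators have the same domains and gradings in $q_*\CFD(Y_2)$ as in $\CFD(Y_2)$, and the graded pairing theorem gives $S(Y_2')=S(H)^*\times_{G(\T)}S(Y_2)$. The map of Proposition~\ref{prop:adjoint} is then graded by the identification
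\[
\bigl(S(H)\times_\lambda S(Y_1')\bigr)^*\times_{G(\T\#\Z)}S(Y_2)
\cong S(Y_1')^*\times_{G(\Z)}\bigl(S(H)^*\times_{G(\T)}S(Y_2)\bigr).\qedhere
\]
\end{proof}

\end{document}
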